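# Valence Helicity Distributions from Inclusive and Semi-inclusive Polarized Scattering to All Orders at Leading Colour

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the $\pi^+-\pi^-$ difference in polarized deep inelastic scattering, replacing the usual cut on the pion energy fraction by a narrow angular cut around the target direction. Fragmentation then enters through a single constant, which cancels in the asymmetry. We show that, at leading power and leading colour, the coefficient function equals the inclusive non-singlet one to all orders in $\alpha_s$. This relates the valence helicity distributions to observables at three loops, and gives a sum rule for $\delta u_V+\delta d_V$ through order $\alpha_s^4$. We also compute all the subleading-colour corrections at NNLO.

## 1 Introduction

Semi-inclusive spin asymmetries have long been used to separate quark from antiquark polarizations, which inclusive photon exchange cannot do. De Florian, Sampayo and Sassot [1] combined both kinds of data in a next-to-leading order (NLO) analysis. They needed fitted fragmentation functions, assumed $\Delta\bar u=\Delta\bar d$, and restricted by hand the combination of moments that contains $\delta u_V+\delta d_V$. They left aside the difference asymmetries, which are sensitive to hadronization details [2].

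Since then, the semi-inclusive coefficient functions have been obtained at NNLO [3] and used in global fits [4]. The polarized cross section has recently been computed numerically at N$^3$LO [5]. All these results require fragmentation functions as input.

In the $\pi^+-\pi^-$ asymmetry the fragmentation functions cancel at leading order [6]. At NLO they reappear inside convolutions, and the existing methods take them from other data [7]. A related idea from the parton model is that the current fragments retain, on average, the isospin of the struck quark [8].

The work closest to ours is that of Cao and Petriello [9], who factorized the electric charge flowing into a forward cone. They computed the unpolarized matching kernels at one loop, together with the two-loop logarithms. Our colour argument is inspired by Broadhurst, Kataev and Maxwell [10], who observed that the Gottfried and Adler sum rules differ by colour-suppressed corrections.

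In this paper we first reduce the pion difference with an angular cut to the inclusive coefficient functions and a set of matching kernels. We then determine these kernels to all orders at leading colour, and at two loops in full colour. Finally, we derive the resulting relations for the valence and sea distributions. The results are analytic, and no fit to data is made.

## 2 Definitions

We assume one-photon exchange, three massless flavours and exact isospin symmetry. We use the standard polarized $\overline{MS}$ scheme [11,12], with $d=4-2\epsilon$ and $\hat\alpha=\alpha_s/2\pi$. The inclusive structure function is

$$
g_1=\frac12\sum_q e_q^2\,\Delta C_{ns}\otimes(\Delta q+\Delta\bar q)+\frac23\left[\Delta C_{ps}\otimes\Delta\Sigma+\Delta C_g\otimes\Delta g\right],\tag{1}
$$

where $\otimes$ is the Mellin convolution. This form holds to all orders because $\sum_q e_q=0$. The function $\Delta C_{ns}=\delta(1-x)+\hat\alpha\Delta C_q+\dots$ is known through three loops [13]. Superscripts $(n)$ denote coefficients of $\hat\alpha^n$. We write $\Delta q_V=\Delta q-\Delta\bar q$, and $\delta q$ for a first moment.

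In the Breit frame we exclude a cone of half-angle $\theta_0$ around the direction of the incoming nucleon, and set

$$
t=\tan^2(\theta_0/2).\tag{2}
$$

Let $g_1^\pi(x,Q^2;t)$ be the semi-inclusive structure function for $\pi^+$ minus that for $\pi^-$, integrated over all pion energies and all directions outside the cone. The unpolarized functions $F_{1,2}^\pi$ are defined in the same way, and the difference asymmetry is $g_1^\pi/F_1^\pi$.

Unless stated otherwise, we work at leading power in the region

$$
\Lambda_{QCD}^2/Q^2\ll t\ll x .\tag{3}
$$

Moments in $x$ always refer to the leading-power expressions.

## 3 Hadronization and Target Fragmentation

Let $\tau_i$ be twice the third isospin component of parton $i$. Thus $\tau_u=\tau_{\bar d}=1$, $\tau_d=\tau_{\bar u}=-1$, and $\tau_i=0$ otherwise. Isospin and charge conjugation imply

$$
D_i^{\pi^+}(z)-D_i^{\pi^-}(z)=\tau_i\,D_\pi(z).\tag{4}
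$$

We take as given the usual collinear factorization for pions outside the cone, and assume that $D_\pi$ is integrable at $z=0$. A pion follows the direction of its parent parton. The cut therefore acts on the parton, and the $z$ integral factors out:

$$
g_1^\pi=n_\pi\,G,\qquad n_\pi=\int_0^1dz\,D_\pi(z).\tag{5}
$$

Here $G$ is $g_1$ computed with the partonic weight $\sum_k\tau_k$, summed over the partons outside the cone.

The constant $n_\pi$ is scale independent, since every splitting conserves $\tau$. It cancels in the asymmetry. We do not need its value, so the possible failure of fragmentation sum rules [14] does not affect the argument. Because the weight is odd under charge conjugation, $G$ depends only on the differences $\Delta q_V$.

Our other input is factorization in the target region [15], in the form of Eqs. (35) and (42) of Ref. [9]. For $t\to0$, the cross section weighted with a charge inside the cone is the *inclusive* coefficient function, convoluted with a parton density whose final state carries the same weight. This weighted density in turn matches onto ordinary densities.

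That derivation needs only that the weight act on target-collinear lines, and it does not involve the spin. The condition holds for $\tau$. Hard lines enter the cone with power-suppressed probability, and soft quarks form closed loops, which give $\mathrm{tr}\,\tau=0$.

The photon conserves $\tau$. For an incoming parton $j$, the weight outside the cone is thus $\tau_j$ minus the weight inside. Within the parton density, this difference equals the $\tau_i$ of the active parton plus the $\tau$ of the collinear emissions outside the cone. Hence

$$
G=\sum_{i,j}\Delta C_i\otimes K_{ij}\otimes\Delta f_j,\qquad K=Z\otimes F\otimes Z^{-1},\tag{6}
$$

$$
F_{ij}(y)=\tau_i\,\delta_{ij}\,\delta(1-y)+\Big\langle\sum_k\tau_k\,\theta(\mathbf u_k^2-\kappa^2)\Big\rangle_{ij}.\tag{7}
$$

Here $\Delta C_i$ is the coefficient of parton $i$ in Eq. (1), and $Z$ renormalizes the helicity densities. The bracket is the bare helicity density of $i$ in $j$, with the weight inserted and scaleless integrals dropped. The vector $\mathbf u_k$ is the transverse momentum of an emitted parton divided by its momentum fraction.

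If $j$ carries a fraction $x/\hat x$ of the nucleon momentum, then $\kappa^2=tQ^2/\hat x^2$. The kernels therefore depend on

$$
L=\ln\frac{\mu^2\hat x^2}{tQ^2}.\tag{8}
$$

The convolution $\Delta C\otimes K$ is performed at fixed $L$, and Eq. (8) is substituted afterwards.

Equation (1) involves only quark-plus-antiquark sums. Flavour symmetry and $\mathrm{tr}\,\tau=0$ then leave four kernels. With $V_0=\sum_q\Delta q_V$ and $V_3=\Delta u_V-\Delta d_V$, Eq. (6) is obtained from Eq. (1) by the replacements

$$
\Delta q+\Delta\bar q\to\tau_q\,(K_{ns}\otimes\Delta q_V+K_d\otimes V_0)+2K_{ps}\otimes V_3,\qquad \Delta g\to K_g\otimes V_3 .\tag{9}
$$

Inserting the quark charges, we find for proton and neutron targets

$$
G^p+G^n=\tfrac16\,\Delta C_{ns}\otimes\left[K_{ns}\otimes(\Delta u_V+\Delta d_V)+2K_d\otimes V_0\right],\tag{10}
$$

$$
G^p-G^n=\left[\tfrac5{18}\,\Delta C_{ns}\otimes K_{ns}+\tfrac43\,\Delta\tilde C\right]\otimes V_3,\tag{11}
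$$

where

$$
\Delta\tilde C=\Delta C_{ns}\otimes K_{ps}+\Delta C_{ps}\otimes(K_{ns}+6K_{ps})+\Delta C_g\otimes K_g .
$$

## 4 Kernels at Leading Colour

We now show that, at fixed $\alpha_sN_c$ and to every order in perturbation theory,

$$
K_{ns}=\delta(1-y)+O(1/N_c^2),\qquad K_d,\ \Delta\tilde C=O(1/N_c).\tag{12}
$$

Draw a cut graph for Eq. (7) in double-line notation [16]. The colour average joins the two ends of the external quark line through a closing edge. For a quark operator, we regard its Wilson line as part of the quark line on which it is inserted. Every quark line is then the boundary of a face. Each handle, and each $U(1)$ subtraction in a gluon propagator, costs $1/N_c^2$. Each closed quark loop costs $1/N_c$.

The weight must sit on the external line or on a line carrying the operator, since any other loop gives $\mathrm{tr}\,\tau=0$. The kernel $K_{ns}$ collects the graphs in which both the operator and the weight sit on the external line. Consider a planar graph of this kind, with any number of closed loops.

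The part of the graph on each side of the cut is connected. Indeed, a component without the incoming quark would have to create particles of positive light-cone momentum. Neither the vacuum nor the operator, which removes a fraction $y>0$, can do so.

In a plane graph, a set of edges whose removal leaves exactly two connected parts, each edge joining one part to the other, is a simple cycle of the dual graph. Such a cycle visits each face at most once. The cut therefore meets the boundary of the external-quark face at most twice.

The closing edge and the Wilson line already supply two crossings. No quark or antiquark of the external line can then belong to the final state, and the second term of Eq. (7) vanishes.

The same count excludes planar $q\to\bar q$ transitions, because they need two final-state quarks on that line. The non-singlet renormalization factors of $\Delta q+\Delta\bar q$ and $\Delta q-\Delta\bar q$ thus coincide at this order, and they cancel in Eq. (6). This proves the first part of Eq. (12), including all planar quark-loop terms.

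In $K_d$ and $K_{ps}$ the operator sits on a closed loop. In $\Delta C_{ps}$ and $\Delta C_g$ the photons do. Each of these functions is therefore $O(1/N_c)$, while $K_g=O(1)$. This proves the second part.

## 5 Kernels at Two Loops

Emitted gluons carry no weight, so $K_{ns}$ has no one-loop term. At two loops, the squared amplitudes for producing a pair $q'\bar q'$ are symmetric under $q'\leftrightarrow\bar q'$, and the weight of the pair cancels. Hence $K_d=O(\alpha_s^3)$.

What remains in $K_{ns}$ is the identical-quark interference, with colour factor $C_{id}=C_F(C_F-C_A/2)$. For $q\to\bar q_1q_2q_3$, the result of Ref. [17], summed over both orderings, can be written as

$$
\begin{aligned}
\frac{P^{id}}{C_{id}}={}&2(1-\epsilon)\left[\frac{s_{23}}{s_{12}}+\frac{s_{23}}{s_{13}}-\epsilon-\frac{z_2\,s_{123}}{\bar z_3\,s_{12}}-\frac{z_3\,s_{123}}{\bar z_2\,s_{13}}\right]\\
&+\left[\frac{1+z_1^2}{\bar z_2\bar z_3}-\epsilon\Big(1+\frac{\bar z_2}{\bar z_3}+\frac{\bar z_3}{\bar z_2}\Big)-\epsilon^2\right]\left[\frac{\bar z_3s_{123}}{s_{12}}+\frac{\bar z_2s_{123}}{s_{13}}-\frac{z_1s_{123}^2}{s_{12}s_{13}}\right].
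\end{aligned}\tag{13}
$$

Throughout, a bar on a momentum fraction means $\bar z=1-z$.

Let the emitted partons have fractions $a,b$ and transverse momenta $a\mathbf u,b\mathbf v$, with $a+b=\bar y$. Define

$$
E_1=a\mathbf u^2,\quad E_2=b\mathbf v^2,\quad E_3=ab(\mathbf u-\mathbf v)^2,\quad E=E_1+E_2-E_3=-s_{123}.
$$

There are two crossings to the initial state.

- **A.** An antiquark is active and two quarks are emitted. Here $(z_1,z_2,z_3)=(1,-a,-b)/y$ and $(s_{12},s_{13},s_{23})=(-E_1,-E_2,E_3)$. Including the symmetry factor, the weight is $w_A=\theta(\mathbf u^2-\kappa^2)$.
- **B.** A quark is active, and a quark $(a)$ and an antiquark $(b)$ are emitted. Here $(z_1,z_2,z_3)=(-a,-b,1)/y$ and $(s_{12},s_{13},s_{23})=(E_3,-E_1,-E_2)$. The weight is $w_B=\theta(\mathbf u^2-\kappa^2)-\theta(\mathbf v^2-\kappa^2)$.

The integrands $I=P^{id}/(C_{id}s_{123}^2)$ are

$$
I_A=2(1-\epsilon)\left[\frac{a}{\bar aE_1E}+\frac{b}{\bar bE_2E}-\frac{E_3/E_1+E_3/E_2+\epsilon}{E^2}\right]+\frac{\sigma_A}{y}\left[\frac{\bar a}{E_1E}+\frac{\bar b}{E_2E}-\frac1{E_1E_2}\right],
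$$

$$
I_B=2(1-\epsilon)\left[\frac{b}{\bar yE_3E}-\frac1{\bar aE_1E}+\frac{E_2/E_1-E_2/E_3-\epsilon}{E^2}\right]+\frac{\sigma_B}{y}\left[\frac a{E_1E_3}-\frac{\bar y}{E_3E}-\frac{\bar a}{E_1E}\right],\tag{14}
$$

with

$$
\sigma_A=\frac{1+y^2}{\bar a\bar b}-\epsilon\Big(1+\frac{\bar a}{\bar b}+\frac{\bar b}{\bar a}\Big)-\epsilon^2,\qquad
\sigma_B=\frac{y^2+a^2}{\bar a\bar y}+\epsilon\Big(1-\frac{\bar a}{\bar y}-\frac{\bar y}{\bar a}\Big)+\epsilon^2 .
$$

Their contributions to Eq. (7) are

$$
F_X=\hat\alpha^2C_{id}\int_0^{\bar y}da\;y\,(ab)^{1-2\epsilon}\int[d\mathbf u][d\mathbf v]\,I_X\,w_X,\qquad [d\mathbf u]=e^{\epsilon\gamma_E}\mu^{2\epsilon}\frac{d^{2-2\epsilon}\mathbf u}{\pi^{1-\epsilon}}.\tag{15}
$$

The interference is a single fermion trace, and non-singlet quantities in our scheme agree with those for an anticommuting $\gamma_5$ [12]. The active quark thus has the helicity of the incoming quark, while the active antiquark has the opposite one. We need $F_B-F_A$ in the polarized case and $F_B+F_A$ in the unpolarized case.

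For each step function, we integrate first over the unconstrained vector, with the other vector of unit length. Shift the integration variable so that the massless denominator is $E_k=c\,\mathbf w^2$. Then $E=c_0[(\mathbf w+\mathbf p)^2+m^2]$, and we set $E_*=c_0(\mathbf p^2+m^2)$ and $r=\mathbf p^2/(\mathbf p^2+m^2)$. Table 1 lists these parameters.

| Integrated vector | $c_0$ | $m^2$ | $E_k$ | $c$ | $E_*$ | $r$ |
|---|---|---|---|---|---|---|
| $\mathbf v$ | $b\bar a$ | $m_1^2=ay/(b\bar a^2)$ | $E_2$ | $b$ | $a\bar b$ | $r_0=ab/(\bar a\bar b)$ |
| $\mathbf v$ | $b\bar a$ | $m_1^2$ | $E_3$ | $ab$ | $\bar y$ | $r_1=b/(\bar a\bar y)$ |
| $\mathbf u$ | $a\bar b$ | $m_2^2=by/(a\bar b^2)$ | $E_1$ | $a$ | $b\bar a$ | $r_0$ |
| $\mathbf u$ | $a\bar b$ | $m_2^2$ | $E_3$ | $ab$ | $\bar y$ | $r_2=a/(\bar b\bar y)$ |

**Table 1: Parameters of the transverse integrals.**

With measure $d^{2-2\epsilon}\mathbf w/\pi^{1-\epsilon}$, and in units of $\Gamma(1+\epsilon)m^{-2\epsilon}$, one Feynman parameter gives

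$$
\frac1E\to\frac1{\epsilon c_0},\qquad \frac1{E^2}\to\frac1{aby},\qquad \frac{E_k}{E^2}\to\frac c{c_0^2}\Big(\frac1\epsilon-1+\frac r{1-r}\Big),
$$

$$
\frac1{E_kE}\to-\frac{H(r)}{\epsilon\,cE_*},\qquad \frac1{E_kE^2}\to\frac1{cE_*^2}\Big[\frac1{1-r}-\frac{1+2\epsilon}{\epsilon}H(r)\Big],\tag{16}
$$

where

$$
H(r)=(1-r)^\epsilon\,{}_2F_1(1+\epsilon,-\epsilon;1-\epsilon;r)=1+2\epsilon\ln(1-r)+\epsilon^2\left[\ln^2(1-r)-2\,\mathrm{Li}_2(r)\right]+\dots
$$

The terms without $E$ are scaleless when integrated over $\mathbf v$. Integrated over $\mathbf u$, the term $1/(E_1E_3)$ gives $-2\eta\,m_2^{2\epsilon}/(\epsilon a^2b)$, with $\eta=\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$. All other terms reduce to Eq. (16) through $E=E_1+E_2-E_3$.

Let $J$ denote $yab$ times the integral of $I$, and let $H_k=H(r_k)$. We obtain

$$
\begin{aligned}
J_A&=\sigma_A\frac{1-H_0}\epsilon+2(1-\epsilon)\Big[R+\frac{2y(H_0-1)}{\bar b^2}-\epsilon\Big],\qquad R=(y-ab)\Big(\frac1{\bar a^2}+\frac1{\bar b^2}\Big)-2,\\
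J_{B1}&=\sigma_B\frac{H_1-1}\epsilon+2(1-\epsilon)\Big[\frac{\bar a}{\bar y}-\frac{2ayH_1}{\bar y^2}+\frac{ab-y}{\bar a^2}-1-\epsilon\Big],\\
J_{B2}&=\sigma_B\frac{H_0+H_2-2\eta\,m_2^{2\epsilon}}\epsilon+2(1-\epsilon)\Big[\frac{2byH_2}{\bar y^2}-\frac{\bar b}{\bar y}-\frac{2yH_0}{\bar a^2}+\frac{\bar b}{\bar a}-\epsilon\Big].
\end{aligned}\tag{17}
$$

Here $J_A$ and $J_{B1}$ are integrals over $\mathbf v$, and $J_{B2}$ is an integral over $\mathbf u$. The last transverse integral is a pure power, so that up to $O(\epsilon)$

$$
F_B-F_A=\hat\alpha^2C_{id}\frac{e^{2\epsilon L}}{2\epsilon}\int_0^{\bar y}da\,(ab)^{-2\epsilon}\left[m_1^{-2\epsilon}(J_{B1}-J_A)-m_2^{-2\epsilon}J_{B2}\right].\tag{18}
$$

The poles provide two checks. First, $J_{B1}=J_{B2}$ at $\epsilon=0$, so $F_B$ is finite, as it must be. Second,

$$
\frac12\int_0^{\bar y}da\,J_A\Big|_{\epsilon=0}=2\,\frac{1+y^2}{1+y}\int_{y/(1+y)}^{1/(1+y)}\frac{dz}z\ln\frac{1-z}z+2(1+y)\ln y+4(1-y).\tag{19}
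$$

The right-hand side is the known two-loop splitting function $P^{(1)}_{q\bar q}/C_{id}$ [18]. The remaining pole therefore cancels against the $Z$ factors of Eq. (6).

We now expand Eq. (18), symmetrizing the $A$ term in $a\leftrightarrow b$. With $\ell_k=\ln(1-r_k)$, $\lambda=\ell_1-\ell_2$ and $\omega=(1+y^2)/(\bar a\bar b)$, the result is

$$
K_{ns}^{(2)}(y)=C_{id}\int_0^{\bar y}da\,(\mathcal B-\mathcal A),\tag{20}
$$

$$
\mathcal A=2(L-\ln ab)(R-\omega\ell_0)-\omega\,\mathrm{Li}_2\Big(-\frac{ab}y\Big)+\ell_0\Big[\frac{2(1+y)^2}{\bar a\bar b}-1\Big]-R-1,
$$

$$
\begin{aligned}
\mathcal B={}&\frac{y^2+a^2}{\bar a\bar y}\left[\mathrm{Li}_2(r_0)+\mathrm{Li}_2(r_2)-\mathrm{Li}_2(r_1)-\zeta_2-\lambda(\ell_0+\ell_1)\right]\\
&+2\lambda\Big[\frac{\bar b}{\bar y}+\frac{y-ab}{\bar a^2}\Big]+4y\Big[\frac{\ell_0}{\bar a^2}-\frac{\ell_1}{\bar y}\Big].
\end{aligned}
$$

The integral converges, and $K^{(2)}_{ns}$ is integrable in $y$. The unpolarized kernel has $\mathcal B+\mathcal A$ in place of $\mathcal B-\mathcal A$.

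We turn to $K_g$ and $K_{ps}$. In both, the incoming quark is emitted outside the cone and leaves behind a gluon. We work in light-cone gauge with the 't Hooft–Veltman $\gamma_5$.

The squared vertices for $q\to g$ and $g\to q$ both have the form $(c\,k^i+N^i)(c\,k^j-N^j)$. Here $\mathbf k$ is the relative transverse momentum and $N^i=\frac12[\gamma^i,\gamma^m]k^m$, with $\{\gamma^i,\gamma^j\}=2\delta^{ij}$. The constant is $c=(2-y)/y$ for $q\to g$ and $c=2y-1$ for $g\to q$. Averaged over $2-2\epsilon$ directions, the part antisymmetric in $i,j$ is proportional to $(c-\epsilon)/(1-\epsilon)$. Thus

$$
\Delta P_{gq}=C_F\frac{2-y-\epsilon y}{1-\epsilon},\qquad \Delta P_{qg}=T_R\frac{2y-1-\epsilon}{1-\epsilon},\tag{21}
$$

in agreement with Ref. [11] through $O(\epsilon)$.

The quark helicity density in a gluon of virtuality $-P^2$ follows by integrating $\Delta P_{qg}\,\mathbf k^2/(\mathbf k^2+y\bar yP^2)^2$ over $\mathbf k$. It equals

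$$
\hat\alpha\,T_R\,e^{\epsilon\gamma_E}\Gamma(\epsilon)\,(2y-1-\epsilon)\left(\frac{\mu^2}{y\bar yP^2}\right)^{\epsilon}.
$$

A transverse boost removes the transverse momentum of the gluon. Only its transverse polarizations can then form the antisymmetric tensor probed by the helicity operator, so the two steps combine as a convolution. A gluon of fraction $y$ has $P^2=\bar y\,\mathbf u^2$. Integrating over $\mathbf u^2>\kappa^2$ gives

$$
F_g=\frac{\hat\alpha\,e^{\epsilon(L+\gamma_E)}}{\epsilon\,\Gamma(1-\epsilon)}\,\bar y^{-2\epsilon}\Delta P_{gq},\qquad
F_{ps}=\frac{\hat\alpha^2T_R\,e^{2\epsilon L}}{2\epsilon^2}\left[(2y-1-\epsilon)(y\bar y)^{-\epsilon}\right]\otimes\left[\bar y^{-3\epsilon}\Delta P_{gq}\right].\tag{22}
$$

By Eq. (6), $K_g$ is the finite part of $F_g$. Likewise, $K_{ps}$ is the finite part of $F_{ps}-(\hat\alpha/\epsilon)T_R(2y-1)\otimes F_g$, plus the finite renormalization $z_{ps}$ that defines the standard scheme [12].

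Set $p=2-y$, $e=2\bar y$ and $l=\ln\bar y$, and define

$$
w_0=2y-1,\qquad w_1=-w_0\ln(y\bar y)-1,\qquad w_2=\tfrac12w_0\ln^2(y\bar y)+\ln(y\bar y).
$$

Then

$$
K_g^{(1)}=C_F\left[p\,(L-2l)+e\right],\tag{23}
$$

$$
\begin{aligned}
K_{ps}^{(2)}=\frac{C_FT_R}2\Big\{&w_2\otimes p+w_1\otimes\left[e+p(2L-3l)\right]\\
&+w_0\otimes\left[p\big((L-l)^2-\tfrac12l^2+\zeta_2\big)-e(1-l)\right]\Big\}+z_{ps},
\end{aligned}\tag{24}
$$

where, in our normalization,

$$
z_{ps}=C_FT_R\left[2\bar y+(3-y)\ln y+\tfrac12(2+y)\ln^2y\right].
$$

There are again two checks. The single pole is $\hat\alpha^2C_FT_R/2\epsilon$ times $w_1\otimes p+w_0\otimes(pl-e)$, whose $N$-th moment is

$$
-\frac{(N+2)(N^3+2N+1)}{N^3(N+1)^3}.
$$

This is the known two-loop pure-singlet splitting function [11]. In addition, at fixed $L$,

$$
\int_0^1dy\,K_{ps}^{(2)}=-C_FT_R\Big(\frac72+\frac32L\Big)=-T_R\int_0^1dy\,K_g^{(1)}.\tag{25}
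$$

This is the relation expected from the axial anomaly [19], and it tests the finite terms.

## 6 Results

Inserting Eq. (12) into Eqs. (10) and (11) gives our main result. At leading colour, and to all orders in $\alpha_s$,

$$
\boxed{\;g_1^{\pi,p}=\frac{n_\pi}{18}\,\Delta C_{ns}\otimes(4\Delta u_V-\Delta d_V),\qquad g_1^{\pi,n}=\frac{n_\pi}{18}\,\Delta C_{ns}\otimes(4\Delta d_V-\Delta u_V).\;}\tag{26}
$$

The argument of Section 4 does not involve the spin, so the same formulae hold for $F_1^\pi$ with the unpolarized coefficient function and densities. The leading-colour difference asymmetries are therefore known at N$^3$LO, with no fragmentation input and no logarithms of $t$.

The inclusive difference $g_1^p-g_1^n$ has the same coefficient function. It follows that

$$
g_1^p-g_1^n-\tfrac35\,(G^p-G^n)=\tfrac13\,\Delta C_{ns}\otimes(\Delta\bar u-\Delta\bar d)\tag{27}
$$

to all orders at leading colour. This gives direct access to the sea asymmetry that was set to zero in Ref. [1].

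In full colour, through NNLO, we have

$$
G^p+G^n=\tfrac16\left[\Delta C_{ns}+\hat\alpha^2K_{ns}^{(2)}\right]\otimes(\Delta u_V+\Delta d_V),\tag{28}
$$

$$
G^p-G^n=\Big\{\tfrac5{18}\left[\Delta C_{ns}+\hat\alpha^2K_{ns}^{(2)}\right]+\tfrac43\hat\alpha^2\left[\Delta C_{ps}^{(2)}+\Delta C_g^{(1)}\otimes K_g^{(1)}+K_{ps}^{(2)}\right]\Big\}\otimes(\Delta u_V-\Delta d_V).\tag{29}
$$

The kernels are those of Eqs. (20), (23) and (24). Both coefficient functions begin with $\delta(1-x)$. They can thus be inverted order by order for $\Delta u_V(x)$ and $\Delta d_V(x)$, using only momentum fractions larger than $x$.

The first moment of $\Delta C_{ns}$ is the coefficient of the Bjorken sum rule [20],

$$
C_{Bj}=1-\frac{\alpha_s}\pi-3.583\Big(\frac{\alpha_s}\pi\Big)^2-20.22\Big(\frac{\alpha_s}\pi\Big)^3-175.7\Big(\frac{\alpha_s}\pi\Big)^4+\dots
$$

Taking $\mu=Q$ in Eq. (10), we obtain the semi-inclusive sum rule

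$$
\int_0^1dx\,(G^p+G^n)=\frac{\delta u_V+\delta d_V}6\left\{C_{Bj}+\hat\alpha^2C_{id}\left[k+\Big(\frac{13}2-\pi^2+4\zeta_3\Big)\ln t\right]\right\}+\dots\tag{30}
$$

Here $k=\int_0^1dy\int_0^{\bar y}da\,(\mathcal B-\mathcal A)$, evaluated with $L=2\ln y$. The coefficient of $\ln t$ is twice the first moment of Eq. (19). Apart from higher terms of $C_{Bj}$, everything omitted is both of order $\alpha_s^3$ or higher and subleading in colour.

The moment in Eq. (30) is related to the octet axial charge by

$$
\delta u_V+\delta d_V=a_8-2(\delta\bar u+\delta\bar d-\delta s-\delta\bar s).
$$

It is thus the valence part of the combination that had to be restricted in Ref. [1], and Eq. (30) gives it without assuming SU(3) symmetry for the nucleon.

The constant $n_\pi$ can be read from the unpolarized rate on an isoscalar target. In full colour, the unpolarized version of Eq. (28) fixes it through NNLO. Table 2 summarizes the accuracy reached.

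| Quantity | Full colour | Leading colour |
|---|---|---|
| $\Delta u_V(x)$, $\Delta d_V(x)$, $\Delta\bar u-\Delta\bar d$ | $\alpha_s^2$ | all orders, explicit through $\alpha_s^3$ |
| $\delta u_V$, $\delta d_V$, $\delta\bar u-\delta\bar d$ | $\alpha_s^2$ | all orders, explicit through $\alpha_s^4$ |

**Table 2: Accuracy of the coefficient functions.**

Finally, the effect of a finite cone can be given exactly at NLO. In $\gamma^*q\to qg$, the quark lies inside the cone when its variable $z=P\cdot k_q/P\cdot q$ is below

$$
z_t=\frac{t(1-x)}{x+t(1-x)},
$$

where $x$ is now the partonic variable and $P$ is the nucleon momentum. The gluon-initiated channel cancels by charge conjugation. Using the real-emission coefficient of Ref. [21], $\Delta C_q$ in Eq. (26) is replaced by $\Delta C_q-X_t$, with

$$
X_t(x)=C_F\int_0^{z_t}dz\left[\frac{x^2+z^2}{(1-x)(1-z)}+2(x+z)\right]=C_F\,t\,(2-x)+O(t^2/x^2).\tag{31}
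$$

The integral holds for any $t$, including the current hemisphere $t=1$. Its limit confirms Eq. (26) at one loop, and shows that the first correction is linear in $t$.

## 7 Conclusions

With an angular cut, the charged-pion difference in polarized scattering depends on fragmentation through one constant. At leading colour, it has the same QCD corrections as the inclusive non-singlet structure function to all orders. For this observable, the fragmentation-independent relations of Ref. [6] extend from leading order to three loops, and their first moments extend to four loops, one order beyond existing semi-inclusive calculations. The subleading-colour terms are now known through NNLO.

These results hold at leading power and rest on the factorization statements of Section 3. We have not computed the non-perturbative power corrections, which may fall slowly with $Q$. The observable also requires acceptance for soft pions, so the formulae do not apply to existing data with $z>0.2$. The window of Eq. (3) points to measurements at a polarized electron-ion collider.
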